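# Lozenge tilings with a free boundary: a reflection principle with bounded error, and the Neumann free field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Di Francesco and Reshetikhin computed the limit shape of a cut hexagon with a free side. They argued that, in general, a free boundary gives the same limit shape as the doubled domain. We prove a non-asymptotic form of this reflection principle. For every domain with a straight free boundary and connected fixed part, and for all volume weights, the two expected height functions differ by at most 1/2 at every vertex. We then prove that the height fluctuations of the $q$-weighted cut hexagon converge to a Gaussian free field with Dirichlet conditions on the arctic curve and Neumann conditions on the free side.

## 1. Setting and results

### 1.1 The model

Let $\mathbb W$ be the set of integer vectors $X=(x_1<\dots<x_k)$. Put $|X|=\sum x_i$ and $h_X(x)=\#\{i:x_i\ge x\}$. The coordinatewise order on $\mathbb W$ is the pointwise order of the functions $h_X$.

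We encode a lozenge tiling by non-intersecting paths $X_0,\dots,X_n\in\mathbb W$, with $X_t-X_{t-1}\in\{0,1\}^k$. Its height function $h(t,x)=h_{X_t}(x)$ lives on the strip $\mathbb T=\{0,\dots,n\}\times\mathbb Z$ of the triangular lattice with edges $\pm(0,1),\pm(1,0),\pm(1,1)$. Height functions are exactly the integer functions that equal $k$ for $x\ll0$, equal $0$ for $x\gg0$, and satisfy
$$h(t,x)-h(t,x+1),\quad h(t+1,x)-h(t,x),\quad h(t,x)-h(t+1,x+1)\ \in\{0,1\}.$$

A **domain** consists of a height function $h^\circ$ and a finite set $V\subset\{1,\dots,n\}\times\mathbb Z$ such that $\mathbb T\setminus V$ is connected. Let $\Omega$ be the set of height functions equal to $h^\circ$ off $V$. The free boundary is the part of $V$ in column $n$. Fix any $q_1,\dots,q_n>0$ and put $\mathrm{wt}(h)=\prod_tq_t^{|X_t|}$.

* The **free model** is a random $h\in\Omega$ with law proportional to $\mathrm{wt}(h)$.
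* The **doubled model** is a random pair $(H^1,H^2)\in\Omega^2$ that agrees on column $n$, with law proportional to $\mathrm{wt}(H^1)\mathrm{wt}(H^2)$.

Thus $H^1,H^2$ are the two halves of an ordinary fixed-boundary tiling of the domain glued to its mirror image.

The **cut hexagon** is the case $X_0=(0,\dots,k-1)$ with no further constraint. Its variants with forbidden corner intervals or a zig-zag floor [DR, §2.5, §5.1] are also domains.

### 1.2 Previous results

Di Francesco and Reshetikhin computed the limiting boundary density of the $q$-weighted cut hexagon [DR, Prop. 1.1] and formulated the reflection principle [DR, §5.2]. They did not claim a rigorous proof of convergence. For a domain of size $N$, the principle says that free and doubled heights agree up to $o(N)$.

The strongest later results I know are these.

* Panova [Pa] proved the $o(N)$ statement for the uniform cut hexagon, and a GUE-corners limit at its fixed side.
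* Betea, Bouttier, Nejjar and Vuletić [BBNV] obtained Pfaffian correlations and asymptotics for symmetric plane partitions without a height bound.
* Berestycki, Lis and Qian [BLQ] obtained a Neumann free field for a square-lattice free-boundary dimer model in the half-plane. There the limit shape is flat and there is no arctic curve.
* Byun [By] proved an enumerative reflection principle. It expresses the square of a free-boundary partition function as the partition function of a modified doubled graph.

For fixed boundaries, free field fluctuations are known for $q$-weighted hexagons [GH, DDL] and for a wide class of uniformly weighted polygons [Hu]. One-dimensional central limit theorems for related discrete log-gases are in [BGG].

### 1.3 New results

Write $\preceq$ for stochastic domination of random functions in the pointwise order.

**Theorem 1.** For every domain and all positive weights, two independent samples $h,h'$ of the free model satisfy
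$$H^1+H^2-1\ \preceq\ h+h'\ \preceq\ H^1+H^2+1 .$$

**Corollary 2.** For every vertex $v$, every $m\in\mathbb R$, every $r>0$ and every $\varphi:V\to[0,\infty)$:

1. $|\mathbb Eh(v)-\mathbb EH^1(v)|\le\frac12$.
2. $\mathbb P(|h(v)-m|\ge r+\frac12)\le2\,\mathbb P(|H^1(v)-m|\ge r)^{1/2}$.
3. The variables $\sum_V\varphi\,(h+h')$ and $\sum_V\varphi\,(H^1+H^2)$ can be coupled to differ by at most $\sum_V\varphi$. In particular, if $v$ is on the free boundary, then
$$\big|\sqrt{\operatorname{Var}h(v)}-\sqrt{2\operatorname{Var}H^1(v)}\big|\le1/\sqrt2 .$$

So the error $o(N)$ is replaced by an absolute constant, on every domain. By part 2, pointwise concentration estimates for the doubled domain pass to the free model. An example is the $N^\delta$ bound of [AH, Thm. 3.10] for generic polygons.

The constant in part 1 is optimal up to a factor of two. Take one uniform path from $0$, constrained to end at height at least $2n/3$. The probability that it ends above the lowest allowed point tends to $1/2$ in the free model and to $1/4$ in the doubled model.

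The second theorem concerns the cut hexagon. Fix $\kappa,\nu>0$ and $\gamma,s\in\mathbb R$. Let $N\to\infty$ with $k/N\to\kappa$ and $n/N\to\nu$, and take the weight
$$q^{|X_1|+\dots+|X_{n-1}|+s|X_n|},\qquad q=e^{-\gamma/N}.$$
The weight of [DR] is $s=0$. Volume-weighted symmetric plane partitions in a box correspond to $s=\frac12$. The uniform measure is $\gamma=0$.

Put $U(x)=(e^{\gamma x}-1)/\gamma$. Formulas at $\gamma=0$ are understood as limits. For $0<\tau\le\nu$ define
$$a=\frac{e^{\gamma\nu}\sqrt{U(\kappa)U(\kappa+2\nu)}}{(1+e^{\gamma\nu})^2},\qquad b=\frac{e^{2\gamma\nu}U(\kappa)+U(\kappa+2\nu)}{(1+e^{\gamma\nu})^2},$$
$$\lambda_\tau=\frac12\log\frac{\sinh(\gamma(2\nu-\tau)/2)}{\sinh(\gamma\tau/2)},\qquad a_\tau=a\,e^{\lambda_\tau}\frac{U(\tau)}{U(\nu)},\qquad b_\tau=b+\frac{1+\gamma b}2\,U(\tau-\nu).$$
The **liquid region** $\mathcal L$ is the set of $(\tau,x)$ such that
$$U(x)=b_\tau+2a_\tau\cos\theta\quad\text{for some }\theta\in(0,\pi).$$
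The coordinates $(\lambda_\tau,\theta)$ identify $\mathcal L$ with the half-strip $[0,\infty)\times(0,\pi)$, and the free boundary is $\lambda=0$. In these coordinates let
$$\mathcal G=\frac1\pi\sum_{j\ge1}\frac{e^{-j|\lambda-\lambda'|}+e^{-j(\lambda+\lambda')}}{j}\,\sin j\theta\,\sin j\theta' .$$
This is the Green function of $-\Delta$ on the half-strip, with Dirichlet conditions at $\theta=0,\pi$ and Neumann conditions at $\lambda=0$. Set $\mathcal G=0$ if either point is outside $\mathcal L$. A bar denotes centering: $\bar Z=Z-\mathbb EZ$.

**Theorem 3.** For $0<\tau\le\nu$ and continuous $\varphi:\mathbb R\to\mathbb R$, put
$$\mathfrak h_N(\tau,\varphi)=\frac1N\sum_x\varphi(x/N)\,\bar h(\lfloor\tau n/\nu\rfloor,x).$$
Any finite family of these variables converges, in distribution and in moments, to a centered Gaussian family with covariance
$$\frac1\pi\iint\varphi(x)\,\tilde\varphi(x')\,\mathcal G\big((\tau,x),(\tau',x')\big)\,dx\,dx' .$$

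The case $\tau=\nu$ is the free boundary itself. To my knowledge, Theorems 1 and 3 are new even for the uniform cut hexagon. Theorem 1 does not cover forbidden intervals in the interior of the free side, and Theorem 3 is proved only for the cut hexagon.

## 2. Proof of Theorem 1

We first show that $h+h'$ comes exactly from a doubled model with a defect line, which we call the seam. We then push the seam out of the domain, and each move is stochastically monotone.

### 2.1 The seam

Define kernels on $\mathbb W$ by
$$B_c(X,Y)=c^{|Y|-|X|}\mathbf 1\{Y-X\in\{0,1\}^k\},\qquad J(X,Y)=\mathbf 1\{x_1\le y_1<x_2\le\dots<x_k\le y_k\}.$$
Each has the form $\det[p(y_j-x_i)]$, with $p=\delta_0+c\delta_1$ and $p=\mathbf 1_{[0,\infty)}$ respectively. By the Cauchy–Binet formula, multiplying such kernels convolves the functions $p$. Hence $S=JB_1$ commutes with every $B_c$ and with every transpose $B_c^{\mathsf T}$.

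In the sum $\sum_ZJ(X,Z)B_1(Z,Y)$, each $z_i$ ranges independently over $\{y_i-1,y_i\}\cap[x_i,x_{i+1})$, where $x_{k+1}=\infty$. Therefore
$$S(X,Y)=2^{\#(Y\setminus X)}\mathbf 1\{x_1\le y_1\le x_2\le\dots\le y_k\}=2^{\#(Y\setminus X)}\mathbf 1\{0\le h_Y-h_X\le1\}.\tag{1}$$

The **seam model** is a random pair $(h^-,h^+)\in\Omega^2$ with law proportional to
$$\mathrm{wt}(h^-)\,\mathrm{wt}(h^+)\,S(X_n^-,X_n^+).$$

**Lemma 4.** The functions $h+h'$ and $h^-+h^+$ have the same law.

The equality of total weights is Byun's identity [By, Thm. 1.3]. Our proof is a double-dimer superposition argument; compare [LRR].

*Proof.* Fix a possible sum $m$. The product of the two weights $\mathrm{wt}$ depends only on $m$, so it suffices to count pairs.

Call an edge odd if $m$ has different parities at its ends, and even otherwise. Pairs $((m-d)/2,(m+d)/2)\in\Omega^2$ correspond to functions $d$ that vanish off $V$, are constant across even edges, and jump by $\pm1$ across odd edges.

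Each triangle has zero or two odd edges. The duals of the odd edges therefore form disjoint simple curves: say $L$ loops, and $A$ arcs with both ends on column $n$. Each curve cuts off a finite set of vertices, its interior. The set $\mathbb T\setminus V$ is infinite and connected, and $m=2h^\circ$ is even on it. So it meets no interior.

The jump of $d$ across a curve is constant along that curve. Hence the admissible functions are exactly
$$d=\sum_{\text{curves }C}\pm\mathbf 1_{\operatorname{int}C},$$
with arbitrary signs. There are $2^{L+A}$ of them.

By (1), the seam requires $d\in\{0,1\}$ on column $n$, that is, $d=m\bmod2$ there. This determines the signs of the arcs and does not involve the loops. It can be satisfied, because the function $m\bmod 2$ is admissible. So $2^L$ pairs contribute. Column $n$ has $2A$ odd edges, so each contributing pair has $S=2^A$. The total is again $2^{L+A}$. ∎

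### 2.2 Moving the seam

Unfold the doubled model into columns $X_0,\dots,X_{2n}$, where column $2n-t$ is column $t$ of $H^2$. Call the unfolded height function $H$. For $1\le t\le n$ put
$$c_t=q_t\cdots q_n,\qquad K_t=B_{c_t},\qquad K_{2n+1-t}=K_t^{\mathsf T}.$$
The weight of the doubled model is proportional to $\prod_{j=1}^{2n}K_j(X_{j-1},X_j)$.

Each column is subject to a *lower constraint* (height $\ge h^\circ$ off $V$) and an *upper constraint* (height $\le h^\circ$ off $V$). The first is an increasing event and the second is a decreasing event.

For $0\le j\le2n$, define a model $M_j$ as follows. Split column $j$ into two columns $X_j^-$ and $X_j^+$, both subject to the constraints of column $j$. Attach $X_j^-$ to the left neighbour and $X_j^+$ to the right neighbour, and insert the factor $S(X_j^-,X_j^+)$.

Let $F_j^\pm$ be the height field on columns $0,\dots,2n$ under $M_j$, with $X_j^\pm$ used in column $j$. By (1),
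$$F_j^-\le F_j^+\le F_j^-+\mathbf 1_{\{t=j\}}.\tag{2}$$
The model $M_n$ is the seam model. Columns $0$ and $2n$ are deterministic, so $F_0^\pm$ and $F_{2n}^\pm$ have the law of $H$.

**Lemma 5.** For $1\le j\le2n$, we have $F_{j-1}^-\preceq F_j^+$.

*Proof.* Let $M'$ be $M_{j-1}$ with the constraints on $X_{j-1}^+$ removed. Let $M''$ be $M_j$ with the constraints on $X_j^-$ removed. Summing over the unconstrained column gives the kernel $SK_j$ in $M'$ and the kernel $K_jS$ in $M''$. These are equal. So the remaining $2n+1$ columns have the same law in both models. Call their height field $F$.

Both models satisfy the FKG inequality. To see this, write $S=JB_1$ and keep the intermediate column as a variable. The state space is then a nonempty finite set of integer arrays, defined by bounds on coordinates and on differences of two coordinates. It is closed under coordinatewise maximum and minimum, and the weight is the exponential of a linear function.

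The model $M_{j-1}$ is $M'$ conditioned on the constraints for $X_{j-1}^+$. The lower one is automatic, since $X_{j-1}^+\ge X_{j-1}^-$. So we condition on a decreasing event, and FKG gives $F_{j-1}^-\preceq F$.

The model $M_j$ is $M''$ conditioned on the constraints for $X_j^-$. The upper one is automatic, since $X_j^-\le X_j^+$. So we condition on an increasing event, and $F\preceq F_j^+$. ∎

Alternating Lemma 5 with (2) gives
$$H\preceq F_n^++\mathbf 1_{\{t<n\}},\qquad F_n^-\preceq H+\mathbf 1_{\{t>n\}}.\tag{3}$$

Now fold, by adding columns $t$ and $2n-t$. This is an increasing map, and it sends $H$ to $H^1+H^2$. For $t<n$ it sends both $F_n^\pm$ to $h^-+h^+$. For $t=n$ it sends them to $2h^\pm$, and on that column
$$2h^+\le h^-+h^++1,\qquad h^-+h^+\le2h^-+1 .$$
Hence (3) gives $H^1+H^2\preceq h^-+h^++1$ and $h^-+h^+\preceq H^1+H^2+1$. Lemma 4 completes the proof of Theorem 1. ∎

*Proof of Corollary 2.* Part 1 follows by taking expectations, since $H^1$ and $H^2$ have the same law.

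For part 2,
$$\mathbb P\big(h(v)\ge m+r+\tfrac12\big)^2\le\mathbb P\big(H^1(v)+H^2(v)\ge2m+2r\big)\le2\,\mathbb P\big(H^1(v)\ge m+r\big).$$
Treat the lower tail in the same way and use $\sqrt{2x}+\sqrt{2y}\le2\sqrt{x+y}$.

For part 3, Theorem 1 shows that the quantile functions of the two variables differ by at most $\sum\varphi$. Use the quantile coupling, and then the triangle inequality for standard deviations. ∎

## 3. The cut hexagon: holes and concentration

From now on we work in the setting of Theorem 3. Put
$$\varepsilon=1/N,\qquad\rho=e^{\gamma\varepsilon},\qquad\eta=U(\varepsilon)=\varepsilon+O(\varepsilon^2),\qquad u(y)=U(\varepsilon y).$$
Then $u(y+1)=\sigma u(y)$ for the affine map $\sigma z=z+\eta(1+\gamma z)$. Define
$$Dp(z)=\frac{p(\sigma z)-p(z)}{\sigma z-z}.$$
The polynomial $Dz^j$ has degree $j-1$ and leading coefficient $[j]:=U(\varepsilon j)/\eta$.

Let $Y_t=\{0,\dots,k+t-1\}\setminus X_t$ be the set of $t$ holes in column $t$. For $Y=\{y_1<\dots<y_t\}$ and $Y'=\{y'_0<\dots<y'_t\}$, write $Y\lhd Y'$ if $y'_{i-1}\le y_i<y_i'$ for all $i$. Tilings correspond to chains $Y_1\lhd\dots\lhd Y_n\subset\{0,\dots,k+n-1\}$, with weight proportional to $\rho^{|Y_1|+\dots+|Y_{n-1}|+s|Y_n|}$. For any function $p$, summation by parts gives
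$$\overline{\sum_{y\in Y_t}p(y)}=-\sum_x\big(p(x)-p(x-1)\big)\,\bar h(t,x).\tag{4}$$

Let $\Delta$ now denote the Vandermonde determinant. For $r\ge0$ and $\mathbf z=(z_1,\dots,z_r)$,
$$\sum_{Y\lhd Y'}\eta^t\rho^{|Y|}\Delta(u(Y),\mathbf z)=\frac{D_{z_1}\cdots D_{z_r}\Delta(u(Y'),\mathbf z)}{[1][2]\cdots[t+r]}.\tag{5}$$
To prove this, write the determinant on the left in the basis $Dz^j/[j]$, $1\le j\le t+r$. Since $\eta\rho^y=\sigma u(y)-u(y)$, the sum over $y_i$ telescopes to $u(y_i')^j-u(y'_{i-1})^j$. On the right, subtract consecutive $Y'$-rows and expand along the constant column. The two determinants agree.

By (5) with $r=0$ and induction, the total weight of the columns before a given $Y_t$ is proportional to $\Delta(u(Y_t))$. So $Y_n,Y_{n-1},\dots$ is a Markov chain with kernel
$$\Lambda(Y',Y)\propto\rho^{|Y|}\Delta(u(Y))\,\mathbf 1\{Y\lhd Y'\}.$$

**Lemma 6.** There is a constant $C$ such that for all $N$, all $t\le n$ and all bounded $\varphi:\mathbb Z\to\mathbb R$,
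$$\mathbb E\exp\Big(\varepsilon\sum_x\varphi(x)\bar h(t,x)\Big)\le\exp\big(C(1+\|\varphi\|_\infty^2)\big).$$

*Proof.* First let $s=\frac12$. The doubled model is then a hexagon with the same weight $q$ in every column. Apply the preceding observation from both ends. Seen from the right end, the holes of column $t$ are a translate of $Y_t$ together with some deterministic holes. Since $\sigma$ is affine, $Y_t$ has a law of the form $\Delta(u(Y))^2\prod_{y\in Y}W(y)$ with $W>0$.

We use a standard variance bound for such ensembles; compare [BD]. The process is determinantal, and its kernel $\Pi$ is the orthogonal projection onto the span of the functions $\sqrt W u^j$, $j<t$. The commutator $[u,\Pi]$ has rank at most two and bounded norm. If $|p(x)-p(y)|\le L|u(x)-u(y)|$, then
$$\operatorname{Var}\sum_{y\in Y}p(y)=\tfrac12\sum_{x,y}(p(x)-p(y))^2\,\Pi(x,y)^2\le\tfrac12L^2\|[u,\Pi]\|_{\rm HS}^2\le CL^2 .$$
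The bound does not depend on $W$, so it survives exponential tilting by $\sum p(y)$. The centered log-Laplace transform is therefore at most $CL^2$. By (4), this proves the claim for $H^1$ and $H^2$.

Corollary 2(3) and Cauchy–Schwarz transfer the bound to $h+h'$, and hence to $h$, when $\varphi$ has constant sign. Splitting $\varphi$ into its positive and negative parts gives the general case.

For other $s$, the law has density $e^Z/\mathbb Ee^Z$ with respect to the law for $s=\frac12$, where $Z=-\gamma(s-\frac12)\varepsilon\sum_x\bar h(n,x)$. Since $\mathbb Ee^Z\ge1$, Cauchy–Schwarz gives the bound with the old centering. Jensen's inequality, applied to $\pm\varphi$, controls the change of centering. ∎

## 4. One step of the chain

We split each step into a drift and a martingale increment, and later follow characteristics. This strategy is that of [GH], but we derive the estimates directly from (5).

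We use formal Laurent series in $1/z$. **Estimates on series are coefficientwise, and random errors are measured in $L^2$.** Put
$$\Phi_Y(z)=\sum_{y\in Y}\log\Big(1-\frac{u(y)}z\Big),\qquad g_Y(z)=\varepsilon\sum_{y\in Y}\frac1{z-u(y)} .$$
For a random set of fixed size, $\bar g_Y=\varepsilon\,\partial_z\bar\Phi_Y$. By (4) and Lemma 6, each coefficient of $\bar\Phi_{Y_t}$ is bounded in every $L^p$, $p<\infty$.

To a series $g=\tau/z+\cdots$ with $\tau>0$ associate
$$f=\frac{1+\gamma z}{e^{(1+\gamma z)g}-1}=\frac z{U(\tau)}+\cdots,\qquad v=f+1+\gamma z .$$
Then
$$v/f=e^{(1+\gamma z)g},\qquad\partial_g\log f=-v,\qquad v'(\infty)=U'(\tau)/U(\tau).$$
We also write
$$\langle v\rangle(z,w)=\frac{v(z)-v(w)}{z-w}-v'(\infty).$$

**Lemma 7.** Fix $\delta>0$ and let $\delta N\le t\le n$. Let $Y'\subset\{0,\dots,k+n\}$ be a random set of size $t+1$ such that each coefficient of $\bar\Phi_{Y'}$ is bounded in every $L^p$, $p<\infty$. Sample $Y$ from $\Lambda(Y',\cdot)$ and put $\xi=\Phi_Y-\mathbb E[\Phi_Y\mid Y']$. Let $\tau=\varepsilon(t+1)$, and let $f,v$ be associated with $g=\mathbb Eg_{Y'}$. Then, uniformly in $t$,
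$$\mathbb E(\Phi_Y-\Phi_{Y'})=\log\frac z{U(\tau)f}+O(\varepsilon),\tag{6}$$
$$\bar\Phi_Y=\bar\Phi_{Y'}+\varepsilon v\,\partial_z\bar\Phi_{Y'}+\xi+O(\varepsilon^{3/2}),\tag{7}$$
$$\mathbb E[\xi(z)\xi(w)\mid Y']=\varepsilon\langle v\rangle(z,w)+O(\varepsilon^{3/2}).\tag{8}$$
Moreover, each coefficient of $\xi$ is $O(\varepsilon^{1/2})$ in $L^4$.

*Proof.* Write $\mathbb E'$ for expectation given $Y'$. Call a series *tame* if each of its coefficients is a polynomial in finitely many coefficients of $g_{Y'}$, with the number of variables, the degree and the coefficients bounded uniformly in $N$ and $t$.

Let $P_Y(z)=\prod_{y\in Y}(z-u(y))$, and define
$$R=e^{\Phi_Y-\Phi_{Y'}}=\frac{zP_Y}{P_{Y'}},\qquad M=\mathbb E'R,\qquad E(z)=\frac{P_{Y'}(\sigma z)}{P_{Y'}(z)} .$$
By interlacing, $|R(z)-1|\le C/|z|$ for $|z|$ above a constant. In particular each coefficient of $R$ is bounded.

Divide (5) by its $r=0$ case. This gives the exact formula
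$$\mathbb E'\prod_{i=1}^rR(z_i)=\prod_{i=1}^r\frac{z_i}{U(\tau+(i-1)\varepsilon)(1+\gamma z_i)}\ \sum_{A\subset\{1,\dots,r\}}(-1)^{r-\#A}\frac{\Delta(\sigma^A\mathbf z)}{\Delta(\mathbf z)}\prod_{i\in A}E(z_i),\tag{9}$$
where $\sigma^A$ applies $\sigma$ to the coordinates in $A$.

The series $\log E$ has constant term $\gamma\tau$. Its $z^{-j}$ coefficient is $\frac1j\sum_{u\in u(Y')}\big(u^j-(\sigma^{-1}u)^j\big)$. Hence $\log E=(1+\gamma z)g_{Y'}+\varepsilon\cdot\text{tame}$. Let $f_{Y'},v_{Y'}$ be associated with $g_{Y'}$. The case $r=1$ of (9) reads
$$M=\frac{z(E-1)}{U(\tau)(1+\gamma z)}=\frac z{U(\tau)f_{Y'}}+\varepsilon\cdot\text{tame}.\tag{10}$$

For $r\le4$, place the $z_i$ on large fixed circles of distinct radii. There
$$\frac{\Delta(\sigma^A\mathbf z)}{\Delta(\mathbf z)}=1+\varepsilon\sum_{i<j}\frac{\mathbf 1_A(i)(1+\gamma z_i)-\mathbf 1_A(j)(1+\gamma z_j)}{z_i-z_j}+O(\varepsilon^2).$$
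We also have $(1+\gamma z)E/(E-1)=v_{Y'}+O(\varepsilon)$ and
$$U(\tau+(i-1)\varepsilon)=U(\tau)\big(1+(i-1)\varepsilon v'(\infty)+O(\varepsilon^2)\big).$$
So (9) becomes
$$\mathbb E'\prod_iR(z_i)=\prod_iM(z_i)\Big(1+\varepsilon\sum_{i<j}\langle v_{Y'}\rangle(z_i,z_j)\Big)+O(\varepsilon^2).$$

Put $Q=R/M-1$, so that $\mathbb E'Q=0$. Inclusion–exclusion gives
$$\mathbb E'Q(z_1)Q(z_2)=\varepsilon\langle v_{Y'}\rangle(z_1,z_2)+O(\varepsilon^2),\qquad\mathbb E'\prod_{i=1}^4Q(z_i)=O(\varepsilon^2).$$
By Cauchy's formula these estimates hold coefficientwise. So each coefficient of $Q$ has conditional fourth moment $O(\varepsilon^2)$.

Each coefficient of $\log(1+Q)$ is a polynomial in the bounded coefficients of $Q$. Its terms of degree at least three have conditional expectation $O(\varepsilon^{3/2})$. Since $\xi=\log(1+Q)-\mathbb E'\log(1+Q)$, we obtain the $L^4$ bound on $\xi$. Using (10), we also obtain
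$$\mathbb E'\xi(z)\xi(w)=\varepsilon\langle v_{Y'}\rangle+O(\varepsilon^{3/2}),$$
$$\mathbb E'\Phi_Y-\Phi_{Y'}=\log\frac z{U(\tau)f_{Y'}}+\varepsilon\cdot\text{tame}+O(\varepsilon^{3/2}).$$

Finally, substitute $g_{Y'}=g+\varepsilon\,\partial_z\bar\Phi_{Y'}$ and use Taylor's formula. Every tame quantity is deterministic up to $O(\varepsilon)$, and
$$\log(f/f_{Y'})=\varepsilon v\,\partial_z\bar\Phi_{Y'}+O(\varepsilon^2).$$
This proves (6)–(8). ∎

## 5. The free boundary

Until §6.4 we take $s=1$. Then $Y=Y_n=\{y_1<\dots<y_n\}$ has law proportional to $\rho^{|Y|}\Delta(u(Y))$.

The key observation is that resampling every second hole is a step of the same kernel $\Lambda$. Even–odd decompositions of this kind are classical for $\beta=1$ ensembles [FR].

Put $y_0=-1$ and $y_{n+1}=k+n$. For $e\in\{0,1\}$, define $Y^e=\{y_0^e<\dots<y_n^e\}$ by
$$y_i^e=\begin{cases}y_i+1,&i\equiv e\pmod 2,\\ y_{i+1},&\text{otherwise.}\end{cases}$$
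The set $Y^e$ records exactly the $y_i$ with $i\equiv e$. The relation $Y\lhd Y^e$ fixes those holes, and lets each other hole range strictly between its neighbours. So the conditional law of $Y$ given $Y^e$ is $\Lambda(Y^e,\cdot)$.

By interlacing, each coefficient of $\Phi_{Y^e}-\Phi_Y$ is bounded. Hence Lemma 7 applies with $Y'=Y^e$. Call the resulting increments $\xi^e$.

As multisets, $Y^0\uplus Y^1=Y\uplus(Y+1)\uplus\{0,k+n\}$. Expanding $\Phi_Y-\Phi_{Y+1}$ gives
$$2\Phi_Y-\Phi_{Y^0}-\Phi_{Y^1}=(1+\gamma z)g_Y-\gamma\varepsilon n-\log\Big(1-\frac{u(k+n)}z\Big)+\varepsilon\cdot\text{tame},\tag{11}$$
where "tame" now refers to $g_Y$.

### 5.1 The mean

Let $g_\nu$ be a subsequential limit of $\mathbb Eg_Y$, with associated series $f_\nu,v_\nu$. It is also the limit of $\mathbb Eg_{Y^e}$. Take expectations in (11), use (6), and exponentiate. The result is
$$f_\nu v_\nu=e^{\gamma\nu}\,z\,\big(z-U(\kappa+\nu)\big)/U(\nu)^2 .$$
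Put $\omega=f_\nu+v_\nu=2v_\nu-(1+\gamma z)$. Its leading coefficient is $\omega_1=(1+e^{\gamma\nu})/U(\nu)>0$. With the constants $a,b$ of §1.3,
$$\omega^2=(1+\gamma z)^2+4f_\nu v_\nu=\omega_1^2\big((z-b)^2-4a^2\big).$$
This determines $\omega$, and hence $g_\nu$, so the whole sequence converges. For $\gamma=1$, the points $U^{-1}(b\pm2a)$ are the endpoints found in [DR, Prop. 1.1].

Substitute $z=z_\nu(\zeta):=b+a(\zeta+\zeta^{-1})$. Then
$$\omega=\omega_1a(\zeta-\zeta^{-1}),\qquad\omega\,\partial_z=\omega_1\zeta\,\partial_\zeta,\qquad v_\nu=\frac{1+\gamma b}2+\frac{a}{U(\nu)}\big(e^{\gamma\nu}\zeta-\zeta^{-1}\big).\tag{12}$$

### 5.2 The fluctuations

By (7), $\bar\Phi_{Y^e}=\bar\Phi_Y+O(\varepsilon^{1/2})$. Adding the two instances of (7) therefore shows that the centered left side of (11) is
$$2\varepsilon v_\nu\,\partial_z\bar\Phi_Y+\xi^0+\xi^1+o(\varepsilon).$$
The centered right side is $\varepsilon(1+\gamma z)\partial_z\bar\Phi_Y+O(\varepsilon^2)$. Hence
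$$-\varepsilon\,\omega\,\partial_z\bar\Phi_Y=\xi^0+\xi^1+o(\varepsilon).\tag{13}$$

Let $\ell$ be a real linear functional of finitely many coefficients. The series $\bar\Phi_Y-\xi^e$ is a function of $Y^e$. Expanding $e^{i\ell(\xi^e)}$ to first order, and using (8) and the $L^4$ bound, we get
$$\mathbb E\big[\xi^e(z)e^{i\ell(\bar\Phi_Y)}\big]=i\varepsilon\,\ell\big(\langle v_\nu\rangle(z,\cdot)\big)\,\mathbb Ee^{i\ell(\bar\Phi_Y)}+o(\varepsilon).\tag{14}$$

For $z=z_\nu(\zeta)$ and $w=z_\nu(\zeta')$, put
$$\Gamma(z,w)=-2\log\Big(1-\frac1{\zeta\zeta'}\Big).$$
By (12),
$$2\langle v_\nu\rangle=\langle\omega\rangle=\frac{2\omega_1}{\zeta\zeta'-1}=-\omega(z)\,\partial_z\Gamma .$$
The operator $\omega\,\partial_z$ is triangular on the basis $z^{-1},z^{-2},\dots$, with nonzero diagonal entries $-j\omega_1$. Inverting it in (13) and (14) gives
$$\mathbb E\big[\bar\Phi_Y(z)e^{i\ell(\bar\Phi_Y)}\big]=i\,\ell\big(\Gamma(z,\cdot)\big)\,\mathbb Ee^{i\ell(\bar\Phi_Y)}+o(1).$$

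All moments are bounded. So for every subsequential limit in law, the characteristic function $\chi$ of $\ell(\bar\Phi_Y)$ satisfies $\chi'(x)=-x\,(\ell\otimes\ell)(\Gamma)\,\chi(x)$. Thus **$\bar\Phi_{Y_n}$ converges to a centered Gaussian series with covariance $\Gamma$.**

## 6. The interior, and the proof of Theorem 3

### 6.1 Characteristics

Fix $\delta>0$ and consider $\delta N\le t\le n$. Differentiating (6) in $z$ gives
$$\mathbb Eg_{Y_{t+1}}-\mathbb Eg_{Y_t}=\varepsilon\,\partial_zf/f+O(\varepsilon^2).$$
By Arzelà–Ascoli, the coefficients of $\mathbb Eg_{Y_t}$, as functions of $\tau=\varepsilon t$, have uniform subsequential limits. Each limit $g_\tau$ satisfies $\partial_\tau g_\tau=\partial_zf_\tau/f_\tau$. Since $\partial_g\log f=-v$, this says
$$\partial_\tau f_\tau+(f_\tau+1+\gamma z)\,\partial_zf_\tau=0 .$$
This is a triangular system of polynomial differential equations for the coefficients of $f_\tau$. It has at most one solution with the terminal value $f_\nu$ of §5.1, so the whole sequence converges.

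To solve the equation, put
$$z_\tau(\zeta)=z_\nu(\zeta)+U(\tau-\nu)\,v_\nu(z_\nu(\zeta))=b_\tau+a_\tau\big(e^{-\lambda_\tau}\zeta+e^{\lambda_\tau}\zeta^{-1}\big).\tag{15}$$
The second equality follows from (12) and the identities
$$U(\nu)+e^{\gamma\nu}U(\tau-\nu)=U(\tau),\qquad U(\nu)-U(\tau-\nu)=e^{2\lambda_\tau}U(\tau).$$
The leading coefficient $aU(\tau)/U(\nu)$ is nonzero, so we may define a series $f_\tau$ by $f_\tau(z_\tau(\zeta))=f_\nu(z_\nu(\zeta))$. For this series,
$$v_\tau(z_\tau(\zeta))=e^{\gamma(\tau-\nu)}v_\nu(z_\nu(\zeta))=\partial_\tau z_\tau(\zeta).\tag{16}$$
Hence it is the required solution.

The coefficients of $\zeta$ and $\zeta^{-1}$ have the same sign in (15), and opposite signs in (16). So $v_\tau$ has square-root branch points at $b_\tau\pm2a_\tau$. On the other hand, $g_\tau$ is the Stieltjes transform of a measure on $[0,U(\kappa+\tau)]$, so $v_\tau$ is meromorphic off that interval. The branch points therefore lie in the interval. This shows that $\mathcal L$ lies in the rescaled cut hexagon, and that its coordinates cover the whole half-strip.

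### 6.2 Gaussian fluctuations along characteristics

Put $\Psi_t(\zeta)=\bar\Phi_{Y_t}(z_{\varepsilon t}(\zeta))$. Let $\xi_t$ be the increment of Lemma 7 for the step from $Y_{t+1}$ to $Y_t$. By (7) and (16), the drift cancels:
$$\Psi_t-\Psi_{t+1}=\xi_t\circ z_{\varepsilon t}+o(\varepsilon),$$
uniformly in $t$. The errors sum to $o(1)$.

Given $Y_{t+1},\dots,Y_n$, the series $\xi_t\circ z_{\varepsilon t}$ has mean zero. By (8), (15) and (16), its conditional covariance is $\varepsilon C_{\varepsilon t}+o(\varepsilon)$, where
$$C_\tau(\zeta,\zeta')=\partial_\tau\log\frac{z_\tau(\zeta)-z_\tau(\zeta')}{U(\tau)}=\partial_\tau\log\Big(1-\frac{e^{2\lambda_\tau}}{\zeta\zeta'}\Big).$$
Its third absolute moments are $O(\varepsilon^{3/2})$. So for every fixed functional $\ell$,
$$\mathbb E\big[e^{i\ell(\xi_t\circ z_{\varepsilon t})}\mid Y_{t+1},\dots,Y_n\big]=\exp\big(-\tfrac\varepsilon2(\ell\otimes\ell)C_{\varepsilon t}\big)+o(\varepsilon)\quad\text{in }L^1 .$$

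Apply this successively to the $O(N)$ steps, and then use §5.2 for $\Psi_n$. It follows that the series $\Psi_{\lfloor\tau n/\nu\rfloor}$, for finitely many values of $\tau$, converge jointly to centered Gaussian series. For $\tau'\le\tau$ their covariance is
$$\Gamma+\int_\tau^\nu C_r\,dr=-\log\Big(1-\frac1{\zeta\zeta'}\Big)-\log\Big(1-\frac{e^{2\lambda_\tau}}{\zeta\zeta'}\Big).\tag{17}$$

### 6.3 Identification of the field

Let $T_j$ be the Chebyshev polynomials, and put $p_{j,\tau}(u)=T_j\big((u-b_\tau)/(2a_\tau)\big)$. By (15) and the generating function of the $T_j$,
$$\log\frac{z_\tau(\zeta)-u}{a_\tau e^{-\lambda_\tau}\zeta}=-2\sum_{j\ge1}\frac{e^{j\lambda_\tau}}{j\,\zeta^{j}}\,p_{j,\tau}(u).$$
Compare coefficients with (17). The centered statistics $\sum_{y\in Y_{\lfloor\tau n/\nu\rfloor}}p_{j,\tau}(u(y))$ are asymptotically jointly Gaussian, and the covariance for $(j,\tau)$ and $(l,\tau')$ is
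$$\delta_{jl}\,\frac j4\Big(e^{-j|\lambda_\tau-\lambda_{\tau'}|}+e^{-j(\lambda_\tau+\lambda_{\tau'})}\Big).\tag{18}$$

By (4) and Lemma 6, these statistics equal $-\mathfrak h_N(\tau,\varphi_{j,\tau})+o(1)$, where $\varphi_{j,\tau}(x)=\frac d{dx}p_{j,\tau}(U(x))$. On $\mathcal L$ we have $\varphi_{j,\tau}\,dx=d(\cos j\theta)$. By orthogonality of the sines, (18) is exactly the covariance claimed in Theorem 3.

By the Weierstrass theorem, the functions $\varphi_{j,\tau}$, $j\ge1$, span a dense subspace of $C[0,\kappa+\nu+1]$. Lemma 6 gives $\|\mathfrak h_N(\tau,\varphi)\|_{L^p}\le C_p\|\varphi\|_\infty$, with the supremum taken over that interval. The limiting covariance is also continuous in this norm, because $\mathcal G$ has only a logarithmic singularity. So the convergence extends to all continuous $\varphi$, and all moments converge. This proves Theorem 3 for $s=1$.

### 6.4 General $s$

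The law with parameter $s$ has density $e^Z/\mathbb Ee^Z$ with respect to the law with $s=1$, where $Z=-\gamma(s-1)\,\mathfrak h_N(\nu,1)$. Under the law with $s=1$, the variable $Z$ is asymptotically jointly Gaussian with the variables $\mathfrak h_N(\tau,\varphi)$. All their exponential moments are bounded by Lemma 6, so we may pass to the limit in the tilted law and in its moments.

Tilting a Gaussian vector by the exponential of a linear functional changes its mean and preserves its covariance. Recentering gives Theorem 3 for every $s$. ∎
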